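\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} #2}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmq}[thm]{Remark}

\begin{document}

\title{\normalsize\bf Ergodic BSDEs with multiplicative noise: necessary and sufficient conditions\\ and exact rate for the large time behaviour of HJB equations}
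\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Hu and Lemonnier proved that a Markovian BSDE with horizon $T$ approaches the solution of an ergodic BSDE exponentially fast, for a non-degenerate and unbounded diffusion, under regularity and smallness assumptions. We give a necessary and sufficient condition for the BSDE to forget its terminal condition exponentially fast. The data are only measurable in the state variable and the noise may be degenerate. For the drivers of Hu and Lemonnier the condition does not involve the driver, so their smallness assumption on its Lipschitz constant disappears. For drivers that are only Lipschitz in $z$, a case they left open, we find the sharp threshold. We then identify the optimal exponent: in their setting, for a driver differentiable in $z$, it is the spectral gap of the linearised equation. Finally, for concave drivers we characterise the existence of an exponentially stable ergodic solution. This gives an exponential rate for control problems with a coercive cost and a single stabilising feedback.

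\section{Introduction}

The object of this paper is the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{EBSDE}
Y_t^x=Y_T^x+\int_t^T\{\psi(X_s^x,Z_s^x)-\lambda\}\dd s-\int_t^TZ_s^x\dd W_s,\qquad 0\le t\le T<\infty.
\end{equation}
It is to be solved for:
\begin{itemize}
\item two processes of the form $Y^x=v(X^x)$ and $Z^x=\zeta(X^x)$;
\item a constant $\lambda$.
\end{itemize}
It is built from:
\begin{itemize}
\item a Brownian motion $W$ in $\R^m$ and a Borel driver $\psi:\R^d\times(\R^m)^*\to\R$;
\item the diffusion in $\R^d$, with generator $\Lc$, given by
\begin{equation}\label{SDE}
X_t^x=x+\int_0^t\Xi(X_s^x)\dd s+\int_0^t\sigma(X_s^x)\dd W_s.
\end{equation}
\end{itemize}

Fuhrman, Hu and Tessitore \cite{FHT} introduced these equations for strongly dissipative drifts, and Debussche, Hu and Tessitore \cite{DHT} treated weakly dissipative ones. Hu, Madec and Richou \cite{HMR} showed that \eqref{EBSDE} governs the finite horizon equation
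\begin{equation}\label{BSDE}
Y_t^{T,x}=g(X_T^x)+\int_t^T\psi(X_s^x,Z_s^{T,x})\dd s-\int_t^TZ_s^{T,x}\dd W_s
\end{equation}
for large $T$. The estimate of interest is the following: for some $L\in\R$ and $C,\nu>0$,
\begin{equation}\label{LTB}
\forall x\in\R^d,\ \forall T\ge0,\qquad |Y_0^{T,x}-\lambda T-v(x)-L|\le C(1+|x|^\mu)\,\e^{-\nu T}.
\end{equation}
In analytic terms it compares the solutions $u(T,x)=Y_0^{T,x}$ and $v$ of
\begin{gather}
\partial_tu=\Lc u+\psi(x,\nabla u\,\sigma),\qquad u(0,\cdot)=g,\label{PDE}\\
\Lc v+\psi(x,\nabla v\,\sigma)=\lambda.\label{EPDE}
\end{gather}

The noise is additive in those three papers. Hu and Lemonnier \cite{HL} proved \eqref{LTB} for a Lipschitz $\sigma$ with bounded inverse and a locally Lipschitz $g$ of growth $|x|^\mu$. Their main assumptions are
\begin{gather}
\langle\Xi(x),x\rangle\le\eta_1-\eta_2|x|^2,\qquad|\sigma(x)|^2\le r_1+r_2|x|^2,\label{diss}\\
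|\psi(x,z)-\psi(x',z')|\le K_x|x-x'|+K_z|z\sigma(x)^{-1}-z'\sigma(x')^{-1}|,\label{twist}\\
\mu\ge2,\qquad\sqrt{r_2}\,K_z\|\sigma^{-1}\|_\infty+\tfrac{\mu-1}2r_2<\eta_2.\label{small}
\end{gather}
They point out that their method does not reach drivers that are only Lipschitz in $z$.

Since then, EBSDEs have been solved for some degenerate noises \cite{GT} and for path-dependent coefficients \cite{LLT}, and \eqref{LTB} has been extended to distribution dependent equations \cite{DR}. Conforti \cite{Co} obtained explicit rates by reflection coupling when the noise is additive. Anugu and Pang \cite{AP} proved exponential convergence of relative value iteration when $\sigma$ is bounded and uniformly elliptic and all controls share a Lyapunov function. They also allow general weights and risk-sensitive costs, which we do not. Without such uniform stability, Arapostathis, Borkar and Kumar \cite{ABK} proved convergence for near-monotone costs, with no rate; see also \cite{Ar}.

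These works give sufficient conditions. We determine when exponential convergence holds and with which exponent. No regularity in $x$ is asked of $\psi$ or $g$, and any $\mu>0$ is allowed.
\begin{itemize}
\item \emph{The criterion.} Theorem \ref{thm:crit} gives a necessary and sufficient condition for \eqref{BSDE} to forget $g$ exponentially fast. If $\sigma$ is invertible with bounded inverse and \eqref{twist} holds, even for $x=x'$ only, then by Corollary \ref{cor:iff} the estimate \eqref{LTB} holds for all $g$ of growth $|x|^\mu$ if and only if
\[\limsup_{|x|\to\infty}|x|^{-\mu}\,\E|X_t^x|^\mu<1\quad\text{for some }t>0.\]
\item \emph{The threshold.} Under \eqref{diss}, the term containing $K_z$ can be deleted from \eqref{small}. If $\psi$ is only $K$-Lipschitz in $z$ and $\mu\ge2$, the condition is $\sqrt{r_2}K+\frac{\mu-1}2r_2<\eta_2$. Both conditions are sharp, including at equality (Theorem \ref{thm:threshold}).
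\item \emph{The rate.} Theorem \ref{thm:rate} computes the best exponent. Under \eqref{twist}, if $\psi$ is differentiable in $z$, it is the spectral gap of the diffusion with drift $\Xi+\sigma\,\partial_z\psi(\cdot,\zeta)^*$. Some terminal condition converges at exactly that rate.
\item \emph{Concave drivers.} Theorem \ref{thm:concave} characterises the existence of an exponentially stable solution of \eqref{EBSDE}, with no dissipativity assumption. It yields \eqref{LTB} for coercive costs as soon as one feedback is stabilising (Corollary \ref{cor:control}).
\end{itemize}
We do not treat drivers that are superlinear in $z$, and the formula for the rate requires one-sided directional derivatives in $z$.

The contraction argument of Lemma \ref{lem:harris} comes from the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. It was carried over to nonlinear operators by Shen, Stannat and Obermayer \cite{SSO} and by Zhao and Zhao \cite{ZZ}, and it underlies \cite{AP}. The sufficiency half of Theorem \ref{thm:crit} is an adaptation of it. That mixing survives the change of measure attached to a driver was used for Markov chains by Cohen and Hu \cite{CH}. For $\psi=0$ the equivalence is classical \cite{MT}. To our knowledge, the nonlinear converse, the sharp thresholds, the exact rate and Theorem \ref{thm:concave} are new.

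Section 2 fixes the notation and Section 3 collects estimates on the forward equation. Section 4 proves the criterion and solves the EBSDE. Section 5 contains the convergence, the thresholds and the rate. Section 6 deals with concave drivers, control and viscosity solutions. Two technical proofs are postponed to the appendix.

\section{Notations}

The filtration $(\F_t)$ is the augmented filtration of $W$. Gradients and the variable $z$ are rows, ${}^*$ is transposition, and $|\cdot|$ is the Euclidean or Frobenius norm. We fix $\mu>0$ and set
\[V(x)=(1+|x|^2)^{\mu/2},\qquad\|f\|=\sup|f|/V.\]
Let $\B$ be the Banach space of Borel functions with $\|f\|<\infty$. We write $f\equiv g$ when $f-g$ is constant. For $A\ge0$, put
\[[f]_A=\sup_{x,y}\frac{f(x)-f(y)}{V(x)+V(y)+2A},\qquad[f]=[f]_0.\]
As in \cite{HM}, $[f]_A\le\eps$ if and only if $|f-c|\le\eps(V+A)$ for some constant $c$: take $c=\sup(f-\eps(V+A))$. Thus $[\cdot]$ is the quotient norm of the Banach space $\B/\R$, and
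\[[f]_A\le[f]\le(1+A)[f]_A,\qquad\|f-f(0)\|\le2[f],\qquad\limsup_{|x|\to\infty}|f|/V\le[f].\]
The transition semigroup of \eqref{SDE} is $P_t$, and $\tau_n$ is the first time at which $|X^x|\ge n$. We often write $X$ for $X^x$.

\section{The SDE}

The following assumption is in force throughout.

\begin{ass}\label{ass}
\leavevmode
\begin{itemize}
\item $\Xi:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$ are Lipschitz.
\item $\Gamma:\R^d\to\R^{m\times m}$ is Borel with polynomial growth, and $|\sigma(x)\Gamma(x)|\le C(1+|x|)$.
\item $\psi$ is Borel, $\psi(\cdot,0)\in\B$, and $|\psi(x,z)-\psi(x,z')|\le|(z-z')\Gamma(x)|$.
\end{itemize}
We speak of the \emph{subcritical case} when $|\sigma(x)\Gamma(x)|=o(|x|)$ at infinity.
\end{ass}

A driver that is $K$-Lipschitz in $z$ corresponds to $\Gamma=KI$. Condition \eqref{twist} gives $\Gamma=K_z\sigma^{-1}$, so the setting of \cite{HL} is subcritical for every $K_z$.

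Let $\Theta$ be the set of progressively measurable processes with values in the closed unit ball of $\R^m$. For $\theta\in\Theta$, let $D$ be the stochastic exponential of $\int(\Gamma(X^x)\theta)^*\dd W$.

\begin{lem}\label{lem:girsanov}
The process $D$ is a martingale. Under $\Q^{x,\theta}=D_T\Prob$, with expectation $\E^{x,\theta}$, the process $W^\theta=W-\int\Gamma(X)\theta\dd s$ is a Brownian motion on $[0,T]$. The following hold uniformly in $\theta$.
\begin{enumerate}
\item For $p>0$, $\E^{x,\theta}\sup_{t\le T}|X_t|^p\le C_{p,T}(1+|x|^p)$. There is a constant $c_V$ such that
\begin{equation}\label{Vbound}
\e^{-c_Vt}V(x)\le\E^{x,\theta}V(X_t)\le\e^{c_Vt}V(x).
\end{equation}
\item Given $T,R,\delta>0$, there is $\delta'>0$ such that, for $|x|\le R$ and $H\in\F_T$, if one of $\Prob(H)$ and $\Q^{x,\theta}(H)$ is at least $\delta$, then the other is at least $\delta'$.
\end{enumerate}
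\end{lem}

\begin{proof}
Girsanov's theorem applies up to $\tau_n$ and turns the drift into $\Xi+\sigma\Gamma\theta$, which has linear growth uniformly in $\theta$. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities bound the moments of the stopped process independently of $n$ and $\theta$. Hence $\E[D_{\tau_n}\ind_{\tau_n\le T}]\to0$, which gives $\E D_T=1$ and the moment bound. It\^o's formula gives \eqref{Vbound}, because $|\Lc V|+|\nabla V\sigma\Gamma|\le c_VV$ for some $c_V$.

For the second point, choose $n$ such that $\{\tau_n\le T\}$ has probability at most $\delta/2$ under $\Prob$ and every $\Q^{x,\theta}$ with $|x|\le R$. With $k=\sup_{|y|\le n}|\Gamma(y)|$, both $\E D_{T\wedge\tau_n}^2$ and $\E D_{T\wedge\tau_n}^{-1}$ are at most $\e^{k^2T}$. For $H'=H\cap\{\tau_n>T\}$, the Cauchy--Schwarz inequality gives $\Q^{x,\theta}(H')^2\le\e^{k^2T}\Prob(H')$ and $\Prob(H')^2\le\e^{k^2T}\Q^{x,\theta}(H')$.
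\end{proof}

The moment bound implies that, uniformly in $\theta$ and locally uniformly in $x$,
\begin{equation}\label{tail}
\E^{x,\theta}\big[V(X_{\tau_n})\ind_{\tau_n\le T}\big]\underset{n\to\infty}{\longrightarrow}0.
\end{equation}

\begin{lem}\label{lem:subcrit}
In the subcritical case, for each $t$, $\sup_\theta|\E^{x,\theta}V(X_t)-P_tV(x)|=o(V(x))$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Under $\Q^{x,\theta}$, let $\widetilde X$ solve \eqref{SDE} driven by $W^\theta$, so that $\E^{x,\theta}V(\widetilde X_t)=P_tV(x)$. For $p=\mu\vee2$, the BDG and Gronwall inequalities give
\[\E^{x,\theta}|X_t-\widetilde X_t|^p\le C\,\E^{x,\theta}\int_0^t|\sigma\Gamma(X_s)|^p\dd s=o(|x|^p),\]
uniformly in $\theta$. We conclude with \eqref{Vbound} and the inequality $|V(a)-V(b)|\le\eta(V(a)+V(b))+C_\eta|a-b|^\mu$, valid for every $\eta>0$.
\end{proof}

\begin{de}
Set
\[\delta(t,R)=\inf\{P_t(x,B)+P_t(y,B^c):\ |x|,|y|\le R,\ B\text{ Borel}\}.\]
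Condition \textbf{(O)} holds if for every $R$ there is $t$ with $\delta(t,R)>0$. Condition \textbf{(R)} holds if, for every $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous in total variation and each $P_t(x,\cdot)$ charges every non-empty open set.
\end{de}

Since $1-\delta(t,R)$ is a total variation diameter, $\delta(t,R)$ is nondecreasing in $t$. Condition (R) holds when $\sigma(x)$ is invertible for all $x$. Indeed, the semigroup is then strong Feller and irreducible \cite{SV}, and a product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, \S5]{Re}.

\begin{lem}\label{lem:overlap}
Under (R), $\delta(t,R)>0$ for all $t,R>0$. Whenever $\delta(t,R)>0$, there is $\delta'\in(0,1]$ such that
\begin{equation}\label{overlap}
\Q^{x,\theta}(X_t^x\in B)+\Q^{y,\theta'}(X_t^y\notin B)\ge\delta'
\end{equation}
for all $|x|,|y|\le R$, all $\theta,\theta'\in\Theta$ and all Borel sets $B$.
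\end{lem}

\begin{proof}
Let $s=t/2$, and let $O$ be an open ball around $0$ such that $|P_s(y,B)-P_s(0,B)|\le1/4$ for all $y\in O$ and all $B$. By compactness, $p=\inf_{|x|\le R}P_s(x,O)>0$. If $P_s(0,B)\ge1/2$ then $P_t(x,B)\ge p/4$, and otherwise $P_t(y,B^c)\ge p/4$. The second claim follows from Lemma \ref{lem:girsanov}(2).
\end{proof}

\section{The EBSDE}

\subsection{The finite horizon equation}

Call a pair $(Y,Z)$ on $[0,T]$ \emph{admissible} if $\mathrm{d}Y=-F\dd s+Z\dd W$ for some process $F$, and $|Y_s|\le C(1+|X_s|)^p$ for some constants $C,p$. We shall use two standard devices.

The first is linearisation. Let $(Y,Z)$ and $(Y',Z')$ be admissible, with $F=\psi(X,Z)$. Define $\theta\in\Theta$ by
\[\theta=\frac{\psi(X,Z)-\psi(X,Z')}{|(Z-Z')\Gamma(X)|^2}\,\big((Z-Z')\Gamma(X)\big)^*,\]
with $\theta=0$ where the denominator vanishes. Then
\begin{equation}\label{lin}
Y_t-Y'_t+\int_0^t\{\psi(X_s,Z'_s)-F'_s\}\dd s\quad\text{is a local martingale under }\Q^{x,\theta}.
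\end{equation}
Since $\sup|Y-Y'|$ is $\Q^{x,\theta}$-integrable, this yields the comparison principle for admissible pairs.

The second is the energy estimate. If $|F|\le\phi+|\Gamma(X)||Z|$, It\^o's formula and localisation give
\begin{equation}\label{energy}
\E\int_0^T|Z_s|^2\dd s\le4\,\E\Big[Y_T^2+\int_0^T\big\{\phi_s^2+(1+|\Gamma(X_s)|^2)Y_s^2\big\}\dd s\Big].
\end{equation}

\begin{prop}\label{prop:S}
For $g\in\B$, equation \eqref{BSDE} has a unique admissible solution. Put $S_Tg(x)=Y_0^{T,x}$.
\begin{enumerate}
\item $(S_t)$ is a semigroup on $\B$, with $S_t(g+c)=S_tg+c$ for constants $c$, and $\|S_tg\|\le\e^{c_Vt}(\|g\|+t\|\psi(\cdot,0)\|)$. For each $s$, $Y_s^{T,x}=S_{T-s}g(X_s^x)$ a.s.
\item For $g,h\in\B$, $t\ge0$ and $x\in\R^d$, there is $\theta\in\Theta$ such that
\begin{equation}\label{rep}
S_tg(x)-S_th(x)=\E^{x,\theta}[(g-h)(X_t)].
\end{equation}
Hence $S_t$ preserves order and is $\e^{c_Vt}$-Lipschitz for $\|\cdot\|$ and for $[\cdot]$.
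\item If $\psi$ is concave in $z$, then $g\mapsto S_tg(x)$ is concave.
\end{enumerate}
\end{prop}

A \emph{solution of the EBSDE} is a triple $(v,\zeta,\lambda)$, with $v\in\B$, $v(0)=0$ and $\zeta$ Borel, such that for all $x$ and $t\le T$ equation \eqref{EBSDE} holds a.s. with $Y^x=v(X^x)$ and $Z^x=\zeta(X^x)$. By uniqueness in Proposition \ref{prop:S}, a solution satisfies $S_tv=v+\lambda t$, and $v$ determines $\zeta(X^x)$ up to $\mathrm{d}t\otimes\mathrm{d}\Prob$-null sets. The converse also holds.

\begin{lem}\label{lem:zeta}
Let $v\in\B$ satisfy $v(0)=0$ and $S_tv\equiv v$ for all $t$. Then $(v,\zeta,\lambda)$ solves the EBSDE for some $\zeta$ and $\lambda$.
\end{lem}

Proposition \ref{prop:S} and Lemma \ref{lem:zeta} are proved in the appendix.

\subsection{Existence and uniqueness of a solution}

The next lemma tests the nonlinear semigroup only in the directions $\pm V$, at one base point.

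\begin{lem}\label{lem:harris}
Let $\gamma\in(0,1)$ and $b>0$. Choose $R$ such that $V(x)\ge\Sigma_0:=4b/(1-\gamma)$ for $|x|>R$, and suppose that $\delta(t,R)>0$. There are $A>0$ and $\kappa\in(0,1)$ with the following property. If $h\in\B$ and $\eps>0$ satisfy
\begin{equation}\label{drift}
|S_t(h\pm\eps V)-S_th|\le\eps(\gamma V+b),
\end{equation}
then $[f]_A\le\eps$ implies $[S_t(h+f)-S_th]_A\le\kappa\eps$.
\end{lem}

\begin{proof}
Take $\delta'$ from \eqref{overlap} and $A=4b/\delta'$. After adding a constant, $|f|\le\eps(V+A)$. Let $B=\{f\le0\}$. By \eqref{rep}, for all $x,y$ there are $\theta,\theta'$ such that
\begin{align*}
S_t(h+\eps(V+A))(x)-S_t(h+f)(x)&\ge\eps A\,\Q^{x,\theta}(X_t^x\in B),\\
S_t(h+f)(y)-S_t(h-\eps(V+A))(y)&\ge\eps A\,\Q^{y,\theta'}(X_t^y\notin B).
\end{align*}
Put $w=S_t(h+f)-S_th$ and $\Sigma=V(x)+V(y)$. Adding these inequalities and using \eqref{drift} and \eqref{overlap},
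\[w(x)-w(y)\le\eps\big(\gamma\Sigma+2b+2A-\delta'A\,\ind_{|x|,|y|\le R}\big).\]
If $|x|,|y|\le R$, the bracket equals $\gamma\Sigma+2A(1-\delta'/4)$. Otherwise $\Sigma\ge\Sigma_0$, and the bracket is at most $\frac{1+\gamma}2\Sigma+2A$. In both cases it is at most $\kappa(\Sigma+2A)$, with
\[\kappa=\max\Big\{\gamma,\ 1-\frac{\delta'}4,\ \frac{(1+\gamma)\Sigma_0/2+2A}{\Sigma_0+2A}\Big\}<1.\qedhere\]
\end{proof}

We measure the behaviour at infinity by
\begin{gather*}
\rho_\psi(t)=\limsup_{|x|\to\infty}\ \sup_{h\in\B,\ \eps\ne0}\frac{S_t(h+\eps V)(x)-S_th(x)}{\eps V(x)},\\
\rho_0(t)=\limsup_{|x|\to\infty}\frac{P_tV(x)}{V(x)},\qquad\rho_\Gamma(t)=\limsup_{|x|\to\infty}\ \sup_{\theta\in\Theta}\frac{\E^{x,\theta}V(X_t)}{V(x)}.
\end{gather*}
By \eqref{rep}, each quotient in the definition of $\rho_\psi$ has the form $\E^{x,\theta}V(X_t)/V(x)$. So $\rho_\psi\le\rho_\Gamma$, and Lemma \ref{lem:subcrit} shows that $\rho_\psi=\rho_\Gamma=\rho_0$ in the subcritical case.

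\begin{thm}[The criterion]\label{thm:crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] There are $C,\nu>0$ such that $[S_Tg-S_Th]\le C\e^{-\nu T}[g-h]$ for all $g,h\in\B$ and $T\ge0$.
\item[(ii)] Condition (O) holds, and $\rho_\psi(t)<1$ for some $t>0$.
\end{enumerate}
When they hold, the EBSDE has a unique solution.
\end{thm}

\begin{proof}
Assume (ii). The quotients defining $\rho_\psi(t)$ lie in $[0,\e^{c_Vt}]$. So there are $\gamma\in(0,1)$ and $b_0>0$ such that $|S_t(h+\eps V)-S_th|\le|\eps|(\gamma V+b_0)$ for all $h$ and $\eps$. Since $S_t$ preserves order and commutes with constants, induction gives
\[|S_{nt}(h+\eps V)-S_{nt}h|\le|\eps|(\gamma^nV+b),\qquad b=b_0/(1-\gamma).\]
Choose $R$ as in Lemma \ref{lem:harris}, and then $n\ge1$ with $\delta(nt,R)>0$. The lemma shows that $S_{nt}$ is a strict contraction for $[\cdot]_A$. Together with the Lipschitz bound for intermediate times, this proves (i).

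Assume (i). For $w=S_t(h+\eps V)-S_th$ we have $|w(0)|\le\e^{c_Vt}|\eps|$ and $[w]\le C\e^{-\nu t}|\eps|$. Hence $\rho_\psi(t)\le C\e^{-\nu t}$. Now fix $R$ and let $w=S_t\ind_B-S_t0$. For $t$ large, depending only on $R$, we have $w(y)-w(x)\le1/2$ for all $B$ and $|x|,|y|\le R$. By \eqref{rep}, this means that
\[\Q^{x,\theta}(X_t^x\in B)+\Q^{y,\theta'}(X_t^y\notin B)\ge1/2\]
for some $\theta,\theta'$. Lemma \ref{lem:girsanov}(2) gives $\delta(t,R)>0$.

Finally, for $t$ large, $S_t$ is a strict contraction of $\B/\R$. Let $v$ be its fixed point, with $v(0)=0$. Each $S_sv$ is also a fixed point, so $S_sv\equiv v$ and Lemma \ref{lem:zeta} applies. Any solution of the EBSDE gives a fixed point, which proves uniqueness.
\end{proof}

\section{Large time behaviour}

\subsection{Exponential convergence}

\begin{lem}\label{lem:L}
Let $(v,\zeta,\lambda)$ solve the EBSDE, and suppose that $[S_Tg-v]\le a\e^{-\nu T}$ for all $T\ge0$, with $\nu>0$. Then there is $L\in\R$ such that $\|S_Tg-\lambda T-v-L\|\le C_\nu a\e^{-\nu T}$ for all $T\ge0$.
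\end{lem}

\begin{proof}
Let $w_T=S_Tg-\lambda T-v$ and $c_T=w_T(0)$, so that $\|w_T-c_T\|\le2a\e^{-\nu T}$. For $s\le1$ we have $w_{T+s}-c_T=S_s(v+w_T-c_T)-S_sv$. Therefore $|c_{T+s}-c_T|\le2\e^{c_V}a\e^{-\nu T}$, and summing gives a limit $L$ with the stated bound.
\end{proof}

\begin{thm}\label{thm:LTB}
Under the conditions of Theorem \ref{thm:crit}, there are $C,\nu>0$ such that every $g\in\B$ satisfies, for some $L\in\R$,
\[\forall x\in\R^d,\ \forall T\ge0,\qquad|Y_0^{T,x}-\lambda T-v(x)-L|\le C\,[g-v]\,V(x)\,\e^{-\nu T}.\]
Moreover, $\E\int_0^1|Z_s^{T,x}-\zeta(X_s^x)|^2\dd s\le C_x[g-v]^2\e^{-2\nu T}$ for $T\ge1$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:crit}(i) with $h=v$, and then Lemma \ref{lem:L}. For the second bound, apply \eqref{energy} on $[0,1]$, with $\phi=0$, to $Y_s^{T,x}-\lambda(T-s)-v(X_s)-L$.
\end{proof}

We say that \emph{\eqref{LTB} holds on $\B$} if the EBSDE has a solution for which every $g\in\B$ satisfies \eqref{LTB}, with constants that may depend on $g$. This forces $[S_TV-S_T0]\to0$.

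\begin{cor}\label{cor:iff}
Assume (O).
\begin{enumerate}
\item In the subcritical case, for any given driver, \eqref{LTB} holds on $\B$ if and only if $\rho_0(t)<1$ for some $t$.
\item In general, \eqref{LTB} holds on $\B$ for all drivers associated with $\Gamma$ if and only if $\rho_\Gamma(t)<1$ for some $t$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:LTB}. In the subcritical case, \eqref{rep} and Lemma \ref{lem:subcrit} give
\[\rho_0(T)=\limsup_{|x|\to\infty}(S_TV-S_T0)/V\le[S_TV-S_T0].\]
For the second point, take $\psi(x,z)=|z\Gamma(x)|$. Then $S_T0=0$, and $Y^{T,x}$ is a supermartingale under every $\Q^{x,\theta}$. Hence $S_TV(x)\ge\sup_\theta\E^{x,\theta}V(X_T)$ and $\rho_\Gamma(T)\le[S_TV-S_T0]$.
\end{proof}

\begin{rmq}
Here is a degenerate example. Let $\Xi(x)=Hx$ and let $\sigma$ be a constant matrix such that $(H,\sigma)$ satisfies the Kalman rank condition. The transition laws are non-degenerate Gaussians, so (R) holds, and $\rho_0(t)$ is the $\mu$-th power of the operator norm of $\e^{tH}$. For any driver Lipschitz in $z$, \eqref{LTB} therefore holds on $\B$ if and only if all eigenvalues of $H$ have negative real part.
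\end{rmq}

\subsection{The sharp threshold}

For $K\ge0$, set
\[\Phi(K)=\frac{r_2}2+\max_{0\le\alpha\le\sqrt{r_2}}\Big(K\alpha+\frac{\mu-2}2\alpha^2\Big).\]
Thus $\Phi(0)=\frac{(\mu\vee2)-1}2r_2$, and $\Phi(K)=\sqrt{r_2}K+\frac{\mu-1}2r_2$ when $\mu\ge2$.

\begin{thm}\label{thm:threshold}
Assume \eqref{diss} and (O). The conclusion of Theorem \ref{thm:LTB} holds in each of the following cases:
\begin{enumerate}
\item the subcritical case, for instance under \eqref{twist} with any $K_z$, if $\Phi(0)<\eta_2$;
\item $\psi$ is $K$-Lipschitz in $z$, and $\Phi(K)<\eta_2$.
\end{enumerate}
Conversely, let $\Phi(K)\ge\eta_2>0$ with $K\ge0$, and let $d\ge2$ or $\mu\ge2$. There is a Lipschitz $\sigma$ with bounded inverse and $|\sigma(x)|^2=d+r_2|x|^2$ such that \eqref{LTB} does not hold on $\B$ for $\Xi(x)=-\eta_2x$ and $\psi(x,z)=K|z|$.
\end{thm}

\begin{proof}
With $\alpha(x)=|x^*\sigma(x)|/(1+|x|^2)$, a direct computation gives
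\begin{equation}\label{LV}
\frac{\Lc V+K|\nabla V\sigma|}{\mu V}=\frac{\langle\Xi(x),x\rangle+\frac12|\sigma(x)|^2}{1+|x|^2}+K\alpha(x)+\frac{\mu-2}2\alpha(x)^2.
\end{equation}
Since $\limsup\alpha(x)\le\sqrt{r_2}$, the upper limit of \eqref{LV} at infinity is at most $\Phi(K)-\eta_2$. In case 2 we get $\Lc V+K|\nabla V\sigma|\le-aV+C$ with $a>0$, and It\^o's formula gives $\rho_\Gamma(t)\le\e^{-at}$. In case 1 the same argument with $K=0$ gives $\rho_0(t)\le\e^{-at}$.

For the converse, let $\alpha$ attain the maximum in $\Phi(K)$. If $d\ge2$, put $\beta^2=(r_2-\alpha^2)/(d-1)$, $\Pi_x=xx^*/|x|^2$ and
\[\sigma(x)=\sqrt{1+\alpha^2|x|^2}\;\Pi_x+\sqrt{1+\beta^2|x|^2}\;(I-\Pi_x),\qquad\sigma(0)=I.\]
This map is Lipschitz, because the difference of the two square roots is Lipschitz and vanishes at $0$, while $|\nabla\Pi_x|\le C/|x|$. If $d=1$ and $\mu\ge2$, take $\alpha=\sqrt{r_2}$ and $\sigma(x)=\sqrt{1+r_2x^2}$.

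In both cases \eqref{LV} tends to $\Phi(K)-\eta_2\ge0$. So $\Lc V+K|\nabla V\sigma|\ge-\eta V-C_\eta$ for every $\eta>0$. Let $\theta$ be the unit vector in the direction of $(\nabla V\sigma)^*(X)$, or $0$ where this vector vanishes. Then $\E^{x,\theta}V(X_t)\ge\e^{-\eta t}V(x)-C_\eta t$, whence $\rho_\Gamma(t)\ge1$ for all $t$. By the proof of Corollary \ref{cor:iff}, $[S_TV-S_T0]\ge1$ for all $T$.
\end{proof}

Case 1 contains the estimate \eqref{LTB} of \cite{HL}. The example with $K=0$ has $\psi=0$, so it shows that case 1 is sharp within the class \eqref{twist}.

\subsection{The exact rate}

A solution $(v,\zeta,\lambda)$ of the EBSDE is \emph{stable with rate $\nu>0$} if there are $C,\eps_0>0$ such that
\[[S_Tg-v]\le C\e^{-\nu T}[g-v]\qquad\text{for all }T\ge0,\text{ whenever }[g-v]\le\eps_0.\]
It is \emph{stable} if this holds for some $\nu>0$, and then $\nu^*$ denotes the supremum of these rates. By Lemma \ref{lem:L}, every $g$ with $[S_Tg-v]\to0$ satisfies \eqref{LTB} for all $\nu<\nu^*$. Under the conditions of Theorem \ref{thm:crit}, this applies to every $g\in\B$.

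For $\eps>0$, put
\[\psi^\eps(x,z)=\eps^{-1}\{\psi(x,\zeta(x)+\eps z)-\psi(x,\zeta(x))\}.\]
This driver satisfies Assumption \ref{ass} with the same $\Gamma$ and vanishes at $z=0$. By uniqueness, its semigroup is $S_t^\eps f=\eps^{-1}\{S_t(v+\eps f)-S_tv\}$.

Suppose that $\bar\psi=\lim_{\eps\downarrow0}\psi^\eps$ exists pointwise. This is the case if $\psi$ is differentiable, concave or convex in $z$. The semigroup $\bar S_t$ of $\bar\psi$ is positively homogeneous, so $\bar c(t)=\sup_{[f]\le1}[\bar S_tf]$ is submultiplicative. We define
\begin{gather*}
\bar\nu=-\lim_{t\to\infty}\frac1t\log\bar c(t),\qquad\nu_\infty=-\limsup_{t\to\infty}\frac1t\log\rho_*(t),\\
\text{where}\quad\rho_*(t)=\lim_{R\to\infty}\ \sup\Big\{\frac{|S_t^\eps(\pm V)(x)|}{V(x)}:\ |x|\ge R,\ 0<\eps\le\frac1R\Big\}.
\end{gather*}
By \eqref{Vbound} and \eqref{rep}, both $\bar c(t)$ and $\rho_*(t)$ lie in $[\e^{-c_Vt},\e^{c_Vt}]$.

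If $\psi$ is differentiable in $z$, Girsanov's theorem identifies $\bar S_t$ with the transition semigroup of
\begin{equation}\label{linSDE}
\mathrm{d}\bar X_t=\big\{\Xi(\bar X_t)+\sigma(\bar X_t)\,\partial_z\psi(\bar X_t,\zeta(\bar X_t))^*\big\}\dd t+\sigma(\bar X_t)\dd W_t.
\end{equation}
Then $\e^{-\bar\nu}$ is the spectral radius of $\bar S_1$ on $\B/\R$. In other words, $\bar\nu$ is the spectral gap of \eqref{linSDE} in $\B$.

\begin{thm}[Optimal exponent]\label{thm:rate}
Assume (R). Let $(v,\zeta,\lambda)$ be a stable solution for which $\bar\psi$ exists.
\begin{enumerate}
\item We have $\nu^*=\min(\bar\nu,\nu_\infty)$.
\item In the subcritical case, $\nu^*=\bar\nu$.
\item In the subcritical case, if $\psi$ is differentiable in $z$, there are $g\in\B$ and $L\in\R$ such that
\[\lim_{T\to\infty}\frac1T\log\|S_Tg-\lambda T-v-L\|=-\bar\nu.\]
\end{enumerate}
\end{thm}

\begin{proof}
\step{1}{for fixed $t$ and $R$, $S_t^\eps f(x)\to\bar S_tf(x)$ as $\eps\downarrow0$, uniformly in $\|f\|\le1$ and $|x|\le R$.}

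Let $(\bar Y,\bar Z)$ be the solution with driver $\bar\psi$ and terminal value $f(X_t)$, and let $\tau=t\wedge\tau_n$. By \eqref{lin}, for some $\theta$,
\[|S_t^\eps f-\bar S_tf|(x)\le2\e^{c_Vt}\,\E^{x,\theta}\big[V(X_{\tau_n})\ind_{\tau_n<t}\big]+\E^{x,\theta}\int_0^\tau|\psi^\eps-\bar\psi|(X_s,\bar Z_s)\dd s.\]
By \eqref{tail}, the first term is uniformly small for $n$ large. Fix such an $n>R$, let $k=\sup_{|y|\le n}|\Gamma(y)|$, and for $N>0$ put
\[\omega_\eps(y)=\ind_{|y|\le n}\sup\{|\psi^{\eps'}-\bar\psi|(y,z):\ 0<\eps'\le\eps,\ |z|\le N\}.\]
The functions $\psi^\eps(y,\cdot)$ are equi-Lipschitz, so $\omega_\eps\le2kN$ and $\omega_\eps\downarrow0$ pointwise. For $|y|\le n$ and all $z$,
\[|\psi^\eps-\bar\psi|(y,z)\le\omega_\eps(y)+2k|z|^2/N.\]
Up to time $\tau$, the process $\bar Y$ is uniformly bounded, and its drift under $\Q^{x,\theta}$ is at most $2k|\bar Z|$ in absolute value. It\^o's formula for $\bar Y^2$ therefore gives $\E^{x,\theta}\int_0^\tau|\bar Z_s|^2\dd s\le C_n$. Since $\E D_\tau^2\le\e^{k^2t}$, the second term is at most
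\[C_n\Big(\int_0^tP_s(\omega_\eps^2)(x)\dd s\Big)^{1/2}+\frac{2kC_n}N.\]
By (R), the integral is continuous in $x$. It decreases to $0$ with $\eps$, hence uniformly on $\{|x|\le R\}$ by Dini's theorem. Let $\eps\to0$ and then $N\to\infty$.

\step{2}{proof of the first point.}

For $\|f\|\le1$ we have $S_t^\eps(-V)\le S_t^\eps f\le S_t^\eps V$. So, for $R$ large, $|x|\ge R$ and $\eps\le1/R$, we have $|S_t^\eps f(x)|\le\frac32\rho_*(t)V(x)$. By Step 1 the same bound holds for $\bar S_tf(x)$. Using Step 1 on $\{|x|\le R\}$, we obtain $\|S_t^\eps f-\bar S_tf\|\le3\rho_*(t)$ for all small $\eps$, uniformly in $f$. Write $\widetilde S_tf=S_t(v+f)-S_tv$. By homogeneity, there is $\eps_t>0$ such that
\begin{equation}\label{approx}
[\widetilde S_tf-\bar S_tf]\le3\rho_*(t)[f]\qquad\text{whenever }[f]\le\eps_t.
\end{equation}
If $0<\nu<\min(\bar\nu,\nu_\infty)$, choose $t$ with $\bar c(t)+3\rho_*(t)\le\e^{-\nu t}$. Then $[\widetilde S_tf]\le\e^{-\nu t}[f]$ for $[f]\le\eps_t$. Iterating, the solution is stable with rate $\nu$.

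Conversely, suppose that it is stable with rate $\nu$. Then $[S_t^\eps f]\le C\e^{-\nu t}$ for $[f]\le1$ and $\eps\le\eps_0$. Letting $\eps\to0$ gives $\bar c(t)\le C\e^{-\nu t}$. Taking $f=\pm V$ and using $|S_t^\eps(\pm V)(0)|\le\e^{c_Vt}$ gives $\rho_*(t)\le C\e^{-\nu t}$. Thus $\nu\le\min(\bar\nu,\nu_\infty)$.

\step{3}{proof of the second point.}

In the subcritical case, \eqref{rep} and Lemma \ref{lem:subcrit} give $\rho_*(t)=\rho_0(t)=\limsup_{|x|\to\infty}\bar S_tV/V\le\bar c(t)$. So $\bar\nu\le\nu_\infty$.

\step{4}{proof of the third point when $\bar\nu=\nu_\infty$.}

Every small $f$ gives a terminal condition $g=v+f$ that converges at all rates below $\bar\nu$. So it is enough to find a small $f$ with
\begin{equation}\label{slow}
\liminf_{T\to\infty}T^{-1}\log[\widetilde S_Tf]\ge-\bar\nu.
\end{equation}
Applying $P_t$ to $P_sV\le(\rho_0(s)+\eta)V+C_\eta$ shows that $\rho_0$ is submultiplicative. Hence $\rho_0(T)\ge\e^{-\nu_\infty T}$. As in Step 3, $[\widetilde S_T(\eps V)]\ge\eps\rho_0(T)$, so $f=\eps V$ satisfies \eqref{slow}.

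\step{5}{the essential spectral radius of $\bar S_1$ is at most $\e^{-\nu_\infty}$.}

Fix an integer $n\ge1$. For $R$ large, the linear operator $\ind_{|x|>R}\bar S_n$ has norm at most $2\rho_0(n)$ on $\B$. We show that $\ind_{|x|\le R}\bar S_n$ is compact. Let $\|f\|\le1$, $s\in(0,1)$ and $f'=\bar S_{n-s}f$, so that $\|f'\|\le\e^{c_Vn}$. Taking expectations in the BSDE with horizon $s$ and terminal condition $f'$, and using \eqref{energy},
\[|\bar S_nf-P_sf'|(x)\le\E\int_0^s|\Gamma(X_r)||\bar Z_r|\dd r\le C_{R,n}\sqrt s\qquad(|x|\le R).\]
For fixed $s$, the functions $P_sf'$ are bounded and equicontinuous on $\{|x|\le R\}$, by (R) and the moment bound. Ascoli's theorem gives compactness. So the distance from $\bar S_n$ to the compact operators is $O(\rho_0(n))$, on $\B$ and on $\B/\R$. The spectral radius formula in the Calkin algebra proves the claim.

\step{6}{proof of the third point when $\bar\nu<\nu_\infty$.}

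Let $r=\e^{-\bar\nu}$. By Step 5, the spectrum of $\bar S_1$ on the circle of radius $r$ consists of finitely many eigenvalues of finite multiplicity, and the rest lies in a smaller disc. So $\B/\R=E_1\oplus E_2$, with closed invariant subspaces such that $E_1\neq\{0\}$ is finite dimensional and carries these eigenvalues. Write $f=f_1+f_2$ accordingly.

Fix $r'<r$ larger than $\e^{-\nu_\infty}$ and than the spectral radius on $E_2$. Let $q\in(r',r)$. For all large $n$,
\[[\bar S_nf_1]\ge3q^n[f_1],\qquad[\bar S_nf_2]\le(r')^n[f_2].\]
By \eqref{approx}, for all large $n$ and $[f]\le\eps_n$, both components of $\widetilde S_nf-\bar S_nf$ have norm at most $(r')^n\max([f_1],[f_2])$. If moreover $f$ lies in the cone $\mathcal C=\{[f_2]\le[f_1]\}$, it follows that
\begin{equation}\label{cone}
[(\widetilde S_nf)_1]\ge2q^n[f_1]\ge[(\widetilde S_nf)_2].
\end{equation}
Fix one such pair $(q,n)$. By stability, we can take $f\in E_1\setminus\{0\}$ whose whole orbit stays in the ball of radius $\eps_n$ and tends to $0$. By \eqref{cone}, $\widetilde S_{jn}f\in\mathcal C\setminus\{0\}$ for all $j$.

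Now let $q\in(r',r)$ be arbitrary. Apply \eqref{cone} with a large multiple $n'$ of $n$, from a time after which the orbit stays in the ball of radius $\eps_{n'}$. We get $[\widetilde S_{jn'}f]\ge c\,q^{jn'}$ for all large $j$, with $c>0$. Since $[\widetilde S_{jn'}f]\le\e^{c_Vn'}[\widetilde S_Tf]$ for $(j-1)n'\le T\le jn'$, letting $q\uparrow r$ proves \eqref{slow}.
\end{proof}

\begin{rmq}
Outside the subcritical case, $\nu_\infty$ cannot be dropped. Take $d=m=\mu=1$, $\Xi(x)=-x$, $\sigma=1$ and $\psi(x,z)=\min(0,1+xz/2)$, so that $\Gamma(x)=|x|/2$ and $\rho_\Gamma(t)\le\e^{-t/2}$. Here $v=\zeta=\lambda=0$ and $\bar\psi=0$. Mehler's formula for the Ornstein--Uhlenbeck semigroup gives $\bar\nu=1$. Comparison with the driver $1+xz/2$, for $g=-\eps V$, gives $\rho_*(t)\ge\e^{-t/2}$. Hence $\nu^*=\nu_\infty=1/2$.
\end{rmq}

\section{Application to optimal ergodic control and HJB equations}

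\subsection{Optimal ergodic control}

Theorem \ref{thm:crit} asks for contraction between all pairs of terminal conditions. In a control problem the driver is concave in $z$, and destabilising controls should be harmless if they are too expensive. The next theorem gives the exact condition. It is an analogue of the fact that a stabilisable Riccati equation has a stabilising solution if and only if it has a strict subsolution (compare \cite{Wi}). Step 1 of the proof is in the spirit of Krasnosel'skii's theory of concave operators \cite{Kr}.

\begin{thm}\label{thm:concave}
Assume (R), and let $\psi$ be concave in $z$. The following are equivalent.
\begin{enumerate}
\item[(i)] The EBSDE has a stable solution.
\item[(ii)] There are $h\in\B$ and $t_0,c_0,C_0>0$ such that
\[S_{t_0}h\ge h+2c_0V-C_0,\qquad S_th\le C_0(V+t)\quad\text{for all }t\ge0.\]
\end{enumerate}
The stable solution is then unique. Every $g\in\B$ with $g-h$ bounded below satisfies \eqref{LTB} for all $\nu<\nu^*$, and $\nu^*$ is given by Theorem \ref{thm:rate}.
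\end{thm}

\begin{proof}
Assume (i) and take $h=v-\eps_0V$. Then $S_th\le v+\lambda t$. For $t_0$ large, $[S_{t_0}h-v]\le\eps_0/2$, so $S_{t_0}h-h-\frac{\eps_0}2V$ is bounded below. This is (ii).

Assume (ii), and put $Uf=S_{t_0}(h+f)-h+C_0$ and $u_n=U^n0$. The map $U$ is concave, preserves order and commutes with constants. Since $u_1\ge0$, the sequence $(u_n)$ is nondecreasing. For some $C_1>2c_0$,
\begin{equation}\label{un}
2c_0V\le u_n\le C_1(V+n)\qquad(n\ge1).
\end{equation}

\step{1}{for every $M>0$ and all large $n$, there is $b_n>0$ such that}
\begin{equation}\label{forget}
U^n(MV)\le u_n+\tfrac{c_0}2V+b_n.
\end{equation}
By \eqref{un}, $U(MV)\le q_1u_1$ for some $q_1\ge1$. Suppose that $U^n(MV)\le q_nu_n+a_n$, with constants $q_n\ge1$ and $a_n$. Concavity gives $U(q_nu_n)\le q_nu_{n+1}-(q_n-1)u_1$, and \eqref{un} gives $u_1\ge\frac{2c_0}{C_1}u_{n+1}-2c_0(n+1)$. So the same bound holds at rank $n+1$, with
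\[q_{n+1}-1=(1-2c_0/C_1)(q_n-1)\]
and some constant $a_{n+1}$. Thus $q_n\to1$, and \eqref{forget} follows from \eqref{un}.

\step{2}{an invariant set.}

Fix $M=C_1+2c_0$ and an $n$ for which \eqref{forget} holds, and put $b'=C_1n+b_n$. For $A\ge0$, let
\[\G_A=\{f\in\B/\R:\ f(x)-f(y)\le MV(x)+A-c_0V(y)\text{ for all }x,y\}.\]
This set is closed, convex and non-empty. Its elements are those having a representative with $c_0V\le f\le MV+A$. For such an $f$ we have $u_n\le U^nf\le U^n(MV+A)$. By \eqref{un} and \eqref{forget},
\begin{equation}\label{inv}
U^n(MV+A)(x)-u_n(y)\le MV(x)+A-c_0V(y)+\big\{b'-c_0V(x)-c_0V(y)\big\}.
\end{equation}
The term in braces is nonpositive unless $x$ and $y$ both lie in a certain ball, which does not depend on $A$. For $x,y$ in that ball, use \eqref{rep} and \eqref{overlap} at time $nt_0$, with $B=\{f\le A/2\}$:
\[\big(U^n(MV+A)-U^nf\big)(x)+\big(U^nf-u_n\big)(y)\ge\delta'A/2.\]
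Subtracting this from \eqref{inv} shows that $U^n\G_A\subset\G_A$ for all $A\ge A_0:=2b'/\delta'$.

\step{3}{contraction.}

Let $A\ge A_0$, $c_0V\le f\le MV+A$ and $0<\eps\le c_0$. Concavity and \eqref{forget} give
\begin{align*}
0\le U^n(f+\eps V)-U^nf&\le U^nf-U^n(f-\eps V)\le\frac\eps{c_0}\big(U^nf-U^n(f-c_0V)\big)\\
&\le\frac\eps{c_0}\big(U^n(MV)+A-u_n\big)\le\eps\Big(\frac V2+\frac{b_n+A}{c_0}\Big).
\end{align*}
This is \eqref{drift} at time $nt_0$ and base point $h+f$. Lemma \ref{lem:harris} provides $A'$ and $\kappa<1$, depending on $A$, such that
\begin{equation}\label{loc}
[U^nf'-U^nf]_{A'}\le\kappa[f'-f]_{A'}\qquad\text{if }f\in\G_A\text{ and }[f'-f]_{A'}\le c_0.
\end{equation}
By subdividing segments, $U^n$ is a $\kappa$-contraction of the convex set $\G_A$. Its fixed point $f_*$ does not depend on $A$, because these sets are nested. Define $v\equiv h+f_*$ with $v(0)=0$.

Let $f\in\B$ be nonnegative. By \eqref{un} and Step 1 with $M\ge\|f\|$, we have $U^{jn}f\in\G_A$ for some $j$ and some $A\ge A_0$. Consequently,
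\begin{equation}\label{attract}
[S_{jnt_0}g-v]\underset{j\to\infty}{\longrightarrow}0\qquad\text{whenever }g\in\B\text{ and }g-h\text{ is bounded below}.
\end{equation}

\step{4}{conclusion.}

Fix $s>0$ and let $g=v+NV$. By \eqref{rep} and \eqref{Vbound}, $S_sg\ge S_sv+N\e^{-c_Vs}V$. So, for $N$ large, \eqref{attract} applies to both $g$ and $S_sg$. Since $S_s$ is continuous and commutes with $S_{jnt_0}$, we get $S_sv\equiv v$. Lemma \ref{lem:zeta} gives a solution of the EBSDE, which is stable by \eqref{loc} with $f=f_*$. Then \eqref{attract} and Lemma \ref{lem:L} give \eqref{LTB} for all $\nu<\nu^*$.

Let $v'$ be any stable solution. Then $h'=v'-\eps V$ satisfies (ii) for $\eps$ small. The solution constructed from $h'$ attracts $v'$, so it equals $v'$. Both $v$ and $v'$ attract $\max(h,h')$, whence $v=v'$.
\end{proof}

Suppose now that $\sigma$ is invertible with bounded inverse. Let $\mathsf A$ be a separable metric space. Let $G:\R^d\times\mathsf A\to\R^d$ and $\ell:\R^d\times\mathsf A\to\R$ be Borel in $x$ and continuous in $a$, with $|G|\le K(1+|x|)$ and $|\ell|\le CV$. The Hamiltonian
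\[\psi(x,z)=\inf_{a\in\mathsf A}\{\ell(x,a)+z\sigma(x)^{-1}G(x,a)\}\]
satisfies Assumption \ref{ass} with $\Gamma=K(1+|x|)\sigma^{-1}$. A control is a progressively measurable process $a$ with values in $\mathsf A$. It defines $\theta=G(X,a)/(K(1+|X|))\in\Theta$, and under $\Q^{x,\theta}$ the drift of $X$ is $\Xi(X)+G(X,a)$. Its cost is
\[J^T(x,a)=\E^{x,\theta}\Big[\int_0^T\ell(X_s,a_s)\dd s+g(X_T)\Big].\]
The process $Y^{T,x}+\int\ell\dd s$ is a $\Q^{x,\theta}$-submartingale. Its drift is at most $\eps$ if $a$ is an $\eps$-minimiser of the Hamiltonian, chosen in a countable dense subset of $\mathsf A$. Hence $\inf_aJ^T(x,a)=S_Tg(x)$.

\begin{cor}\label{cor:control}
Suppose that, for some $c_1>0$ and $C$,
\[\ell(x,a)\ge c_1V(x)-C,\qquad\Lc V(x)+\inf_{a\in\mathsf A}\nabla V(x)G(x,a)\le-c_1V(x)+C.\]
Then the EBSDE has a stable solution. For every $g\in\B$ that is bounded below and every $\nu<\nu^*$, there are $L$ and $C'$ such that
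\[\Big|\inf_aJ^T(x,a)-\lambda T-v(x)-L\Big|\le C'\,V(x)\,\e^{-\nu T}.\]
\end{cor}

\begin{proof}
We check (ii) of Theorem \ref{thm:concave} with $h=0$ and $t_0=1$. By \eqref{Vbound}, $S_10\ge c_1\e^{-c_V}V-C$. For $N$ large, $\Lc(NV)+\psi(x,N\nabla V\sigma)$ is bounded above by a constant $C_N$. Comparison with $NV(X_s)+C_N(t-s)$ gives $S_t0\le NV+C_Nt$.
\end{proof}

Neither \eqref{diss} nor a smallness condition on $K$ is needed here. For example, the corollary covers $d=1$, $\mu=2$, $\Xi(x)=x$, $\sigma(x)=\sqrt{1+x^2}$, $G(x,a)=ax$ and $\ell(x,a)=x^2+a^2$, with $\mathsf A=[-2,2]$. The uncontrolled process is transient in this example.

\subsection{Large time behaviour of viscosity solutions}

\begin{thm}
Let $\psi$ and $g\in\B$ be continuous. Then $u(t,x)=S_tg(x)$ is a continuous viscosity solution of \eqref{PDE}. Under the conditions of Theorem \ref{thm:crit} or of Theorem \ref{thm:concave}, the function $v$ is a continuous viscosity solution of \eqref{EPDE}, and the estimates above hold for $u(T,x)-\lambda T-v(x)-L$.
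\end{thm}

\begin{proof}
For a continuous driver that is uniformly Lipschitz in $z$, the first claim is the nonlinear Feynman--Kac formula \cite{Pa}. It therefore holds for the functions $u^n$ of the appendix. These converge to $u$ locally uniformly, and $\psi_n=\psi$ for $|x|\le n$. The stability of viscosity solutions gives the claim for $u$.

For $N$ large, $v$ is the locally uniform limit of the continuous functions $S_T(NV)-\lambda T-L$. So $v$ is continuous, and the first claim applies to $S_tv=v+\lambda t$.
\end{proof}

\appendix
\section{Appendix on the construction of $S_t$ and $\zeta$}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Uniqueness and \eqref{rep} follow from \eqref{lin}. If $\psi$ is concave, a convex combination of two solutions is an admissible pair with $F'\le\psi(X,Z')$, so comparison gives the third point. It remains to construct a solution and to prove the first point.

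Let $\chi_n:\R^d\to[0,1]$ be continuous, compactly supported and equal to $1$ on $\{|x|\le n\}$. The driver
\[\psi_n(x,z)=\psi(x,0)+\chi_n(x)\{\psi(x,z)-\psi(x,0)\}\]
satisfies Assumption \ref{ass} with the same $\Gamma$, and it is uniformly Lipschitz in $z$. For such a Borel driver and a Borel $g$ of polynomial growth, the BSDE has a unique square integrable solution $(Y^n,Z^n)$. Moreover, $Y_s^n=u^n(T-s,X_s)$ a.s., where $u^n(t,x)$ is the initial value for horizon $t$ and is Borel in $x$; see \cite[Theorems 2.1 and 4.1]{EPQ}.

Linearising against the pair $(0,0)$, here with a bounded Girsanov kernel, and using \eqref{Vbound}, we get
\[\|u^n(t,\cdot)\|\le\e^{c_Vt}(\|g\|+t\|\psi(\cdot,0)\|).\]
By continuity of paths, $|Y_s^n|\le CV(X_s)$ for all $s\le T$, a.s., with $C$ independent of $n$. For $j\ge n$, the drivers $\psi_j$ and $\psi_n$ agree up to time $\tau_n$. So \eqref{lin} gives, for $t\le T$ and some $\theta$,
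\[|u^j-u^n|(t,x)\le2C\,\E^{x,\theta}\big[V(X_{\tau_n})\ind_{\tau_n<t}\big].\]
By \eqref{tail}, $u^n$ converges locally uniformly to a function $u$. Hence $Y^n$ converges uniformly on $[0,T]$, a.s., and it is dominated by $C\sup_sV(X_s)$.

By \eqref{energy}, $(Z^n)$ is bounded in $L^2(\mathrm{d}t\otimes\mathrm{d}\Prob)$. It\^o's formula and dominated convergence give
\[\E\int_0^T|Z_s^j-Z_s^n|^2\dd s\le2\,\E\int_0^T|Y_s^j-Y_s^n|\,|\Gamma(X_s)|\,(|Z_s^j|+|Z_s^n|)\dd s\underset{j,n\to\infty}{\longrightarrow}0.\]
The limit $(Y,Z)$ is an admissible solution of \eqref{BSDE}, with $Y_s=u(T-s,X_s)$ and $u(t,\cdot)=S_tg$. The semigroup property and the commutation with constants follow from uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zeta}]
The constant $S_tv-v$ is an additive and locally bounded function of $t$, so it equals $\lambda t$ for some $\lambda$. Define the Borel functions
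\[\zeta_j(y)=j\,\E\big[(v(X_{1/j}^y)-v(y))\,W_{1/j}^*\big].\]
Let $\zeta=\lim_j\zeta_j$ where the limit exists, and $\zeta=0$ elsewhere.

Fix $x$ and $T$, and let $(Y,Z)$ solve \eqref{BSDE} with $g=v$. Then $Y_s=v(X_s)+\lambda(T-s)$ a.s. for each $s$, so it suffices to show that $Z=\zeta(X)$ almost everywhere. By \eqref{energy} and H\"older's inequality, $Z$ and $F=\psi(X,Z)-\lambda$ belong to $L^{3/2}(\mathrm{d}t\otimes\mathrm{d}\Prob)$. So do their Hardy--Littlewood maximal functions in time. For $s+1/j\le T$, the Markov property and It\^o's isometry give
\[\zeta_j(X_s)=\E\Big[j\int_s^{s+1/j}Z_r\dd r\,\Big|\,\F_s\Big]-\E\Big[\Big(j\int_s^{s+1/j}F_r\dd r\Big)(W_{s+1/j}-W_s)^*\,\Big|\,\F_s\Big].\]
For almost every $s$, the first term tends to $Z_s$ a.s., by Lebesgue's differentiation theorem and conditional dominated convergence. The second term is a.s. $O(j^{-1/2})$, by the conditional H\"older inequality. Hence $Z_s=\zeta(X_s)$ a.s. for almost every $s$.
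\end{proof}

\end{document}
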